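\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qfr}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{An Auslander--Gorenstein domain which is not schematic}
\author{Claude}
\date{Autonomous unpublished manuscript}

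\begin{abstract}
Van Oystaeyen and Willaert call a noetherian graded algebra schematic if its noncommutative projective scheme is covered by finitely many Ore localisations. We answer Willaert's question on the existence of non-schematic Auslander--Gorenstein algebras by constructing, over any algebraic extension of a finite field, a PI domain with these properties. We also prove that noetherian connected graded PI algebras over uncountable fields, and Sklyanin algebras of every dimension over any field, are schematic.
\end{abstract}

\maketitle

\section{Introduction}

A noetherian connected graded algebra $A$ over a field $k$ is schematic (\cite{VW1}) if there are multiplicative sets $S_1,\dots,S_n$ of homogeneous elements such that, for $A_+:=\bigoplus_{i>0}A_i$,
\begin{enumerate}
\item each $S_j$ is a left and right Ore set;
\item each $S_j$ meets $A_+$;
\item for all $(s_1,\dots,s_n)\in S_1\times\dots\times S_n$, there is $m$ with
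\[
A_+^m\subseteq s_1A+\dots+s_nA.
\]
\end{enumerate}
We call such a family an Ore cover. It is the analogue of a finite affine open cover for the noncommutative projective scheme of Artin and Zhang (\cite{AZ}). When it exists, the category of graded modules modulo torsion is a category of sheaves glued from the localisations at the $S_j$ (\cite{VW1}), and its cohomology is computed by a \v{C}ech complex (\cite{VW2}).

Noetherian graded algebras which are finite over their centres, homogenised enveloping algebras and three-dimensional Sklyanin algebras are schematic (\cite{VW3}, see also the survey \cite{VeW}). The known obstruction is cohomological: if $A$ is schematic, then the modules $\Ext^i_A(k,A)$ are torsion, and this excludes the algebras of Stafford and Zhang (\cite{SZ1}) which fail the condition $\chi$. No such obstruction is available for Auslander--Gorenstein algebras, and Willaert (\cite{Wi}) raised the question of whether one of them can fail to be schematic. We show that this does happen.

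\medskip
\noindent\textbf{Theorem} (Theorem \ref{main})
\textit{Let $k$ be an algebraic extension of a finite field. There is a noetherian connected graded $k$-algebra $A$, generated in degree $1$, such that
\begin{enumerate}
\item $A$ is a domain and satisfies a polynomial identity;
\item $A$ is Auslander--Gorenstein, Cohen--Macaulay and Artin--Schelter Gorenstein;
\item $A$ is not schematic.
\end{enumerate}}
\medskip

Let us fix the terminology. A graded algebra $A=\bigoplus_{i\geq 0}A_i$ is connected if $A_0=k$. A multiplicative set $S$ is right Ore if $aS\cap sA\neq\varnothing$ for all $a\in A$ and $s\in S$. The grade of a finitely generated module $M$ is
\[
j_A(M):=\inf\{i:\Ext^i_A(M,A)\neq 0\}.
\]
A noetherian algebra is Auslander--Gorenstein if it has finite injective dimension on both sides and $j_A(L)\geq i$ for every submodule $L$ of $\Ext^i_A(M,A)$, where $M$ is any finitely generated left or right module. It is Cohen--Macaulay if $j_A(M)+\GKdim M=\GKdim A$ for all such $M\neq 0$. It is Artin--Schelter Gorenstein if it has finite injective dimension and $\bigoplus_i\Ext^i_A(k,A)$ is one-dimensional, on both sides. Unless we say otherwise, modules are right modules.

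The obstruction behind the theorem is arithmetic. It is a classical principle that an Ore set cannot separate prime ideals which are linked by a bimodule (\cite{Jat}). We arrange for the links of $A$ to realise certain finite correspondences of the projective plane. Over $\overline{\Fbb}_p$ these correspondences have such large orbits that, for any finite collection of curves, one orbit meets them all.

A restriction on the field cannot be avoided among PI algebras: over an uncountable field, every noetherian connected graded PI algebra is schematic (theorem \ref{uncountable}). In particular, the schematic property does not descend along field extensions. On the other hand, it lifts from the special to the generic fibre of a family, and we deduce that the Sklyanin algebras of all dimensions are schematic (corollary \ref{sklyanin}). We do not decide whether there are non-schematic Auslander--Gorenstein algebras in characteristic zero, or of finite global dimension.

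In section 2 we study the correspondences of the plane. Section 3 gives a general method for producing Gorenstein subalgebras of a polynomial extension. These two ingredients are combined in section 4, where the main theorem is proved. Section 5 uses torsion theories to construct Ore covers in the two situations just described.

\section{Correspondences of the plane over finite fields}

Let $p$ be a prime and let $F$ be an algebraic closure of $\Fbb_p$. Consider the following maps $F^3\to F^3$, indexed by $\Zbb/4$:
\begin{equation}\label{maps}
\begin{aligned}
f_0(x,y,z)&=(x^p,\ y^p,\ z^p), & f_1(x,y,z)&=(x^p,\ y^p-yz^{p-1},\ z^p),\\
f_2(x,y,z)&=(x^p,\ y^p-xyz^{p-2},\ z^p), & f_3(x,y,z)&=(y^p,\ z^p,\ x^p).
\end{aligned}
\end{equation}
Each of them is homogeneous of degree $p$ and vanishes only at the origin.

\begin{definition}
Let $\sim$ be the smallest equivalence relation on $F^3\setminus\{0\}$ such that $v\sim cv$ for all $c\in F^\times$, and $v\sim v'$ whenever $f_i(v)=f_j(v')$ for some $i$ and $j$. A subset of $F^3\setminus\{0\}$ is \textit{saturated} if it is a union of equivalence classes.
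\end{definition}

Saturated sets are cones, so we may also regard them as subsets of $\Pbb^2(F)$. As $f_3(x,y,z)=f_0(y,z,x)$, they are stable under cyclic permutations of the coordinates. The next lemma explains the choice of $f_1$ and $f_2$.

\begin{lemma}\label{shear}
If $a\in F$ and $b\in\Fbb_p[a]$, then $(a,b,1)\sim(a,0,1)$.
\end{lemma}
\begin{proof}
Consider the additive subgroup of $F$ given by
\[
H:=\{e\in F: (a,y,1)\sim(a,y+e,1),\ \forall y\in F\}.
\]
For $c\in\{1,a\}$, let $\psi_c(y):=y-(cy)^{1/p}$. This map is additive, and it is surjective because $F$ is algebraically closed. We have
\[
f_1(a,y,1)=f_0(a,\psi_1(y),1)\quad\text{and}\quad f_2(a,y,1)=f_0(a,\psi_a(y),1),
\]
so that $(a,y,1)\sim(a,\psi_c(y),1)$ for all $y$. Since $\psi_1(y+1)=\psi_1(y)$, it follows that $1\in H$. Moreover, for $e\in H$ and $y\in F$,
\[
(a,\psi_c(y),1)\sim(a,y,1)\sim(a,y+e,1)\sim(a,\psi_c(y)+\psi_c(e),1).
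\]
By the surjectivity of $\psi_c$, this gives $\psi_c(e)\in H$. Hence $e^{1/p}$ and $(ae)^{1/p}$ lie in $H$ whenever $e$ does.

Every element of $F$ is periodic under the Frobenius map. Thus $H$, being closed under $p$-th roots, is also closed under $p$-th powers. Therefore $H$ is closed under multiplication by $a$, and it contains $\Fbb_p[a]$.
\end{proof}

\begin{proposition}\label{meet}
Let $Z_1,\dots,Z_n$ be saturated subsets of $\Pbb^2(F)$, each containing a projective curve. Then $Z_1\cap\dots\cap Z_n\neq\varnothing$.
\end{proposition}
\begin{proof}
Choose an irreducible curve $D_j\subseteq Z_j$. No line contains all three coordinate points. So, after a cyclic permutation of the coordinates of $D_j$, we may assume that it is not a line through $(0:1:0)$. Its part in the chart $z=1$ is then defined by a polynomial $G_j(x,y)$ of positive degree in $y$.

Pick a root $y_j$ of $G_j(x,-)$ in an algebraic closure of $F(x)$. The domain $F[x,y_1,\dots,y_n]$ is the coordinate ring of an irreducible affine curve $\Gamma\subseteq F^{n+1}$, defined over some finite field $\Fbb_q$. The function $x$ is not constant on $\Gamma$, so its fibres have at most $d$ points, for some $d$.

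If $Q$ is a large power of $q$, then $\Gamma$ has at least $Q/2$ points over $\Fbb_Q$, by the Lang--Weil estimate (\cite{LW}). The proper subfields of $\Fbb_Q$ contain, in total, at most $2\sqrt{Q}$ elements. Taking $Q/2>2d\sqrt{Q}$, we find a point $(a,b_1,\dots,b_n)$ in $\Gamma(\Fbb_Q)$ with $\Fbb_p[a]=\Fbb_Q$. For each $j$, we have $(a,b_j,1)\in Z_j$ and $b_j\in\Fbb_p[a]$. By lemma \ref{shear}, the point $(a,0,1)$ lies in every $Z_j$.
\end{proof}

\section{Gorenstein algebras via Frobenius forms}

In this section $k$ is any field. By a polynomial algebra we mean a commutative polynomial ring $P$ over $k$ in finitely many homogeneous variables of positive degree. We write $w(P)$ for the sum of the degrees of the variables. Recall that finitely generated graded projective $P$-modules are free.

\begin{definition}
Let $P$ be a graded subalgebra of a connected graded algebra $E$, and suppose that $P$ is a polynomial algebra. A \textit{Frobenius form} is a homogeneous map of $P$-bimodules $\lambda:E\to P$ such that $E$ is free of finite rank over $P$ on both sides and the maps
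\[
E\to\Hom_P(E_P,P),\ c\mapsto\lambda(c\,\cdot),\qquad E\to\Hom_P({}_PE,P),\ c\mapsto\lambda(\cdot\,c)
\]
are bijective.
\end{definition}

The subalgebra $P$ is not required to be central. We will use two standard facts.

\begin{remark}\label{standard}
If $\lambda:E\to P$ and $\mu:P\to P'$ are Frobenius forms, then so is $\mu\lambda$. Indeed, on either side,
\[
\Hom_{P'}(E,P')\cong\Hom_P(E,\Hom_{P'}(P,P'))\cong\Hom_P(E,P)\cong E.
\]
If $P'\subseteq P$ is a finite graded extension of polynomial algebras, then there is a Frobenius form $P\to P'$ of degree $w(P)-w(P')$. This holds because $P$ is Cohen--Macaulay, hence free over $P'$, and its graded canonical module $P(-w(P))$ is isomorphic to $\Hom_{P'}(P,P'(-w(P')))$ (\cite{BH}, section 3.6).
\end{remark}

For noetherian connected graded PI algebras, finite injective dimension implies the Auslander and Cohen--Macaulay properties (\cite{SZ2}). In our situation they can be read off from a Frobenius form.

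\begin{lemma}\label{gorenstein}
Let $\lambda:E\to P$ be a Frobenius form, where $P$ has $d$ variables. Then $E$ is noetherian, Auslander--Gorenstein, Cohen--Macaulay and Artin--Schelter Gorenstein, and $\GKdim E=d$.
\end{lemma}
\begin{proof}
Being finite over $P$ on both sides, $E$ is noetherian. The map $c\mapsto\lambda(c\,\cdot)$ is an isomorphism of $P$-$E$-bimodules, and projective $E$-modules are projective over $P$. Hence, for every $E$-module $M$, there are isomorphisms of left $P$-modules
\[
\Ext^i_E(M,E)\cong\Ext^i_E(M,\Hom_P(E,P))\cong\Ext^i_P(M,P),
\]
and similarly for left $E$-modules. It follows that $E$ has injective dimension $d$, that it is Artin--Schelter Gorenstein, and that $j_E=j_P$ on finitely generated modules. An $E$-submodule $L$ of $\Ext^i_E(M,E)$ is a $P$-submodule of $\Ext^i_P(M,P)$. Thus $j_E(L)=j_P(L)\geq i$, by the Auslander property of $P$.

Finally, if $e_1,\dots,e_l$ is a homogeneous basis of $E_P$, then $E_{\leq n}\subseteq\sum_i e_iP_{\leq n}$ for all $n$. So a finitely generated $E$-module has the same Gelfand--Kirillov dimension over $E$ and over $P$, and likewise on the left. The remaining claims follow from the corresponding ones for $P$.
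\end{proof}

For the rest of the section, fix a Frobenius form $\tr:\Lambda\to R$ of degree $\ell-w(R)$, with $\ell>0$. Its kernel $N$ is an $R$-bimodule. Let $h$ be a central variable of degree $\ell$, and consider the connected graded subalgebra
\begin{equation}\label{B}
B:=R\oplus Nh\oplus\Lambda h^2\oplus\Lambda h^3\oplus\cdots\ \subseteq\ \Lambda[h].
\end{equation}
This is modelled on a familiar Gorenstein curve singularity, the elliptic $m$-fold point (see \cite{Sm}), which arises from $k\subseteq k^m$ in the same way.

\begin{proposition}\label{pinch}
There is a Frobenius form from $B$ to $P:=R[h^2]$ of degree $-w(P)$.
\end{proposition}
\begin{proof}
We argue on the right, the left side being symmetric. Since $\Lambda$ is free over $R$, some functional $\tr(c\,\cdot)$ is surjective, and so $\tr$ is surjective. Also, $1$ is part of a homogeneous basis of $\Lambda$. Thus $\Lambda=R\oplus U=N\oplus U'$ as graded $R$-modules, with $U$, $U'$ and $N$ free. Consequently
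\[
B=P\oplus Uh^2P\oplus NhP\oplus U'h^3P
\]
is a free $P$-module of finite rank.

Define
\[
\lambda:\Lambda[h^{\pm1}]\longrightarrow R[h^{\pm2}],\qquad \sum_i a_ih^i\longmapsto\sum_{i\ \mathrm{odd}}\tr(a_i)h^{i-3}.
\]
This is a map of $R[h^{\pm2}]$-bimodules of degree $\ell-w(R)-3\ell=-w(P)$. As $\tr$ is a Frobenius form, every $R[h^{\pm2}]$-linear functional on $\Lambda[h^{\pm1}]=B[h^{-2}]$ is $\lambda(c\,\cdot)$ for a unique $c$. Moreover, $\lambda(\sum a_ih^i)$ lies in $P$ if and only if $\tr(a_i)=0$ for all odd $i\leq1$. In particular, $\lambda(B)\subseteq P$.

It remains to prove that an element $c=\sum c_ih^i$ with $\lambda(cB)\subseteq P$ belongs to $B$. The hypothesis implies that $\tr(c_ib)=0$ whenever $bh^{1-i}\in B$. For $i<0$, the element $b\in\Lambda$ is arbitrary, so $c_i=0$. For $i=1$, we take $b=1$ and get $c_1\in N$. For $i=0$, the functional $\tr(c_0\,\cdot)$ vanishes on $N$. It therefore equals $g\tr=\tr(g\,\cdot)$ for some $g\in R$, and so $c_0=g\in R$.
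\end{proof}

The degree of this form allows us to pass to a Veronese subalgebra, and hence to obtain an algebra generated in degree 1.

\begin{theorem}\label{veronese}
For a suitable $r\geq 1$, the algebra $A:=\bigoplus_{n\geq0}B_{rn}$, graded by $n$, is generated in degree $1$. It is noetherian, Auslander--Gorenstein, Cohen--Macaulay and Artin--Schelter Gorenstein, and $\GKdim A=\GKdim R+1$.
\end{theorem}
\begin{proof}
Raise the variables of $P$ to powers of a common degree $r_0$, and let $\tilde P$ be the subalgebra generated by these powers. As a left $\tilde P$-module, $B$ is generated in degrees at most $m$, for some $m$. Choose a positive multiple $r\geq m$ of $r_0$. Then $B_{n+r}=\tilde P_rB_n$ for all $n\geq m$, which shows that $A$ is generated by $B_r$.

Let $P'\subseteq A$ be generated by the $r$-th powers of the variables of $P$. By proposition \ref{pinch} and remark \ref{standard}, there is a Frobenius form $\lambda':B\to P'$ of degree $-w(P')=-rw(P)$. Decompose the $P'$-bimodule $B$ according to the class of the degree modulo $r$. The form $\lambda'$ vanishes on all summands except $A$, so it pairs the summand of class $i$ with that of class $-i$. Hence it restricts to a Frobenius form $A\to P'$, and lemma \ref{gorenstein} applies.
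\end{proof}

\section{A domain without Ore covers}

Let $k$ be a subfield of $F=\overline{\Fbb}_p$. We now choose $\Lambda$ and $R$ so that the Ore sets of the resulting algebra give rise to saturated sets.

Let $C=k[x_i,y_i,z_i: i\in\Zbb/4]$, with all variables in degree 1, and let $\tau$ be the automorphism of $C$ which adds 1 to the indices. Let $\Lambda$ be the iterated Ore extension of $C$ by two elements $t$ and $u$ of degree 1, subject to
\[
tc=\tau(c)t,\qquad uc=\tau^{-1}(c)u,\qquad tu=ut\qquad(c\in C).
\]
Then $\Lambda$ is a domain in which $t^4$ and $u^4$ are central. The subalgebra $D:=C[t^4,u^4]$ is a polynomial algebra in 14 variables, with $w(D)=20$. We extend $\tau$ to $D$ by fixing $t^4$ and $u^4$. There is a decomposition of $D$-bimodules
\begin{equation}\label{decomp}
\Lambda=\bigoplus_{0\leq i,j\leq3}Dt^iu^j.
\end{equation}
In particular, $\Lambda$ is finite over its central subring $D^\tau$, and so it is a PI algebra.

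We view the elements of $D$ as functions on $F^{14}$. For $i\in\Zbb/4$, let $\iota_i:F^3\to F^{14}$ be the inclusion of the subspace with coordinates $x_i,y_i,z_i$. For $g\in D$ and $v\in F^3$ we have
\begin{equation}\label{shift}
\tau(g)(\iota_i(v))=g(\iota_{i-1}(v)).
\end{equation}

\begin{lemma}\label{subring}
There is a polynomial subalgebra $R\subseteq D$ in $14$ variables with the following properties.
\begin{enumerate}
\item If $f_i(v)=f_j(v')$, then $g(\iota_i(v))=g(\iota_j(v'))$ for all $g\in R$.
\item For each $v\neq0$, some homogeneous element of $R_+$ is nonzero at $\iota_0(v)$.
\item There is a Frobenius form $\tr:\Lambda\to R$ of degree $14-w(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using the maps (\ref{maps}), define forms of degree $p$ by
\[
(\xi_1,\xi_2,\xi_3):=\sum_{i\in\Zbb/4}f_i(x_i,y_i,z_i).
\]
Their values at $\iota_i(v)$ are the coordinates of $f_i(v)$. Hence their common zero set meets each subspace $\iota_i(F^3)$ only at the origin, and so it has dimension 11. It also follows that the ideal $\mathfrak a$ of functions vanishing on all four subspaces generates an ideal of finite codimension in $D/(\xi_1,\xi_2,\xi_3)$. By graded prime avoidance, there are $\xi_4,\dots,\xi_{14}$ in $\mathfrak a$ such that $\xi_1,\dots,\xi_{14}$ is a homogeneous system of parameters of $D$. Then $R:=k[\xi_1,\dots,\xi_{14}]$ is a polynomial algebra over which $D$ is finite. Properties (1) and (2) are seen on its generators.

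Let $\varepsilon:\Lambda\to D$ take the coefficient of $t^3u^3$ in (\ref{decomp}). Since $t^3u^3$ commutes with $D$, this is a map of $D$-bimodules, of degree $-6$. The bases $(t^iu^j)$ and $(t^{3-i}u^{3-j})$ are dual with respect to $\varepsilon$, which is therefore a Frobenius form. Composing it with a Frobenius form $D\to R$ of degree $20-w(R)$ gives (3), by remark \ref{standard}.
\end{proof}

Let $B$ be the algebra (\ref{B}) for this choice, so that $\deg h=14$, and let $A$ and $r$ be given by theorem \ref{veronese}. We keep the grading of $B$ when computing degrees. Setting $h=0$ defines a graded homomorphism $\rho:A\to R$. To a set $S$ of homogeneous elements of $A$ we attach the cones
\[
Z_i(S):=\{v\in F^3\setminus\{0\}: \rho(s)(\iota_i(v))=0\ \text{for some}\ s\in S\},\qquad i\in\Zbb/4.
\]

\begin{proposition}\label{saturated}
If $S$ is a right Ore set of homogeneous elements of $A$, then $Z_0(S)$ is saturated.
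\end{proposition}
\begin{proof}
If $\rho$ kills an element of $S$, then $Z_0(S)=F^3\setminus\{0\}$. Assume that this is not the case. We first show that $Z_i(S)\subseteq Z_{i-1}(S)$.

Let $v\neq0$ and $s\in S$ satisfy $\rho(s)(\iota_i(v))=0$. Choose $c\in\{x_i,y_i,z_i\}$ with $c(\iota_i(v))\neq0$, and choose $e\geq0$ such that $r$ divides $e+29$. Then $a:=c^eth^2$ lies in $A$. The Ore condition provides $s'\in S$ and $a'\in A$ with $as'=sa'$. We compare the terms of lowest order in $h$ in this equation. Since $\Lambda$ is a domain and both $\rho(s)$ and $\rho(s')$ are nonzero, we obtain
\[
c^e\,\tau(\rho(s'))\,t=\rho(s)\,b
\]
for some $b\in\Lambda$. Taking the coefficient of $t$ in (\ref{decomp}), we see that $\rho(s)$ divides $c^e\tau(\rho(s'))$ in $D$. Hence $\tau(\rho(s'))$ vanishes at $\iota_i(v)$. By (\ref{shift}), this means that $v\in Z_{i-1}(S)$.

As the indices are cyclic, the four sets $Z_i(S)$ coincide. If $f_i(v)=f_j(v')$, then lemma \ref{subring}(1) shows that $v\in Z_i(S)$ if and only if $v'\in Z_j(S)$. So their common value is saturated.
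\end{proof}

We are now ready to prove the main theorem.

\begin{theorem}\label{main}
Let $k$ be an algebraic extension of a finite field. There is a noetherian connected graded $k$-algebra $A$, generated in degree $1$, such that
\begin{enumerate}
\item $A$ is a domain and satisfies a polynomial identity;
\item $A$ is Auslander--Gorenstein, Cohen--Macaulay and Artin--Schelter Gorenstein;
\item $A$ is not schematic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be the algebra constructed above. It is a subalgebra of the PI domain $\Lambda[h]$, which proves (1). By theorem \ref{veronese}, it is noetherian, it is generated in degree 1 and it satisfies (2).

Let $S_1,\dots,S_n$ be right Ore sets of homogeneous elements, each meeting $A_+$. If $s\in S_j\cap A_+$, then $\rho(s)\circ\iota_0$ is either zero or a form of positive degree. In both cases $Z_0(S_j)$ contains a projective curve. By propositions \ref{saturated} and \ref{meet}, there is a vector $v\neq0$ lying in $Z_0(S_j)$ for all $j$. Consider the ring homomorphism
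\[
\varphi:A\longrightarrow F,\qquad a\longmapsto\rho(a)(\iota_0(v)).
\]
For each $j$ there is $s_j\in S_j$ with $\varphi(s_j)=0$. By lemma \ref{subring}(2), there is a homogeneous $g\in R_+$ with $g(\iota_0(v))\neq0$. Then $g^r\in A_+$, and $\varphi(g^{rm})\neq0$ for all $m$. Hence no power of $A_+$ is contained in $\sum_j As_jA$, and the sets $S_j$ do not form an Ore cover.
\end{proof}

\begin{remark}
The proof only uses the Ore condition on one side, and it shows that the covering condition fails even for two-sided ideals. The algebra $A$ has Gelfand--Kirillov dimension 15, which we have made no attempt to minimise. It is finite on both sides over a polynomial algebra, so it remains noetherian after any extension of the base field.
\end{remark}

\section{Ore covers for PI algebras and for Sklyanin algebras}

We now turn to positive results. Until further notice, $k$ is uncountable and $A$ is a noetherian connected graded PI algebra over $k$. Our argument adapts to graded Ore covers the method by which Stafford and Warfield localise at cliques over uncountable fields (\cite{St}, \cite{Wa}).

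Recall that a prime $\qfr$ is linked to a prime $\pfr$ if some nonzero factor bimodule of $(\qfr\cap\pfr)/\qfr\pfr$ is torsion-free as a left $A/\qfr$-module and as a right $A/\pfr$-module. The cliques are the classes of the equivalence relation generated by links. We write $E(M)$ for the injective envelope of $M$ among all $A$-modules. Since $A$ is fully bounded noetherian, the following facts and their left-handed versions hold (\cite{GW}, chapters 9, 14 and 16; see also \cite{Jat} and \cite{St}).
\begin{itemize}
\item[(a)] If $M$ is finitely generated, then $A/\ann M$ embeds in a finite direct sum of copies of $M$.
\item[(b)] Cliques are countable.
\item[(c)] A finitely generated submodule of $E(A/\pfr)$ has a finite filtration in which each factor is a torsion-free $A/\qfr$-module, for some $\qfr$ in the clique of $\pfr$.
\end{itemize}

\begin{remark}\label{homogeneous}
Let $\pfr$ be a homogeneous prime. The action of $k^\times$ defined by the grading permutes its clique. By (b), the stabiliser of each member is infinite, so all members are homogeneous. If $A_+$ and $\qfr$ are linked, in either direction, then the bimodule defining the link is finite dimensional. Thus $A/\qfr$ is finite dimensional, graded and prime, which forces $\qfr=A_+$. Hence $\{A_+\}$ is a clique.
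\end{remark}

Let $X$ be a nonempty countable union of cliques of homogeneous primes different from $A_+$. Denote by $C(X)$ the multiplicative set of homogeneous elements which are regular modulo every prime in $X$.

\begin{lemma}\label{intersection}
A homogeneous ideal $I$ which is contained in no member of $X$ contains an element of $C(X)$ of positive degree.
\end{lemma}
\begin{proof}
Replacing $I$ by $IA_+$, we may assume that $I\subseteq A_+$. Choose $m$ such that both the algebra $A$ and the right ideal $I$ are generated in degrees at most $m$. Let $\delta$ bound the PI degrees of the prime factors of $A$.

Fix $\pfr\in X$. By Posner's theorem, the quotient ring $Q$ of $A/\pfr$ is simple, of dimension at most $\delta^2$ over its centre $K$, and it is spanned over $K$ by $A/\pfr$. Let $W_j\subseteq Q$ be the $K$-span of the image of $I_{\leq jm}$. If $W_j=W_{j+1}$ for some $j\geq1$, then $W_j$ is stable under right multiplication by the generators of $A$. It is then the span of the image of $I$, a nonzero ideal, and so $W_j=Q$. Hence $W_{\delta^2}=Q$.

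For each $i\leq\delta$, fix a multilinear central polynomial for $i\times i$ matrices (\cite{MR}, chapter 13). The one corresponding to the degree of $Q$ does not vanish on a spanning set of $Q$. Thus there is a bound $e$, independent of $\pfr$, such that some homogeneous element of $I$ of degree at most $e$ has nonzero central image in $A/\pfr$. A power of this element lies in $I_{e!}$ and is regular modulo $\pfr$.

The elements of $I_{e!}$ which are not regular modulo $\pfr$ are those whose determinant on the $K$-vector space $Q$ is zero. They form a Zariski closed subset, which we have just shown to be proper. Since $k$ is uncountable, countably many such subsets do not cover the finite dimensional space $I_{e!}$.
\end{proof}

Let $\Tcal_X$ be the hereditary torsion class cogenerated by $\prod_{\pfr\in X}E(A/\pfr)$, that is, the class of modules with no nonzero map to this product.

\begin{lemma}\label{ore}
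If $s\in C(X)$, then $\ann(A/sA)$ is contained in no member of $X$. Moreover, $C(X)$ contains a countable left and right Ore set which meets $A_+$.
\end{lemma}
\begin{proof}
By (c), right multiplication by $s$ is injective on $E(A/\pfr)$ for all $\pfr\in X$. This says that $A/sA\in\Tcal_X$. Put $I=\ann(A/sA)$. By (a), the module $A/I$ lies in $\Tcal_X$, and so do its quotients. Since $A/\pfr\notin\Tcal_X$ for $\pfr\in X$, the first claim follows.

By symmetry, the annihilator $I'$ of the left module $A/As$ has the same property, and then so does $II'$. By lemma \ref{intersection}, there is $s'\in II'\cap C(X)$. It satisfies
\[
As'\subseteq I\subseteq sA\quad\text{and}\quad s'A\subseteq I'\subseteq As.
\]
Fix one such $s'$ for each $s$. Lemma \ref{intersection} also provides an element of $C(X)\cap A_+$. The smallest multiplicative set which contains this element and is closed under $s\mapsto s'$ is countable, and it is left and right Ore.
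\end{proof}

\begin{theorem}\label{uncountable}
A noetherian connected graded PI algebra $A$ over an uncountable field is schematic. It has an Ore cover with at most $\GKdim A$ members.
\end{theorem}
\begin{proof}
For a finitely generated graded module $M$, let $d(M)$ be the largest number of terms in a chain of homogeneous primes which contain $\ann M$ and differ from $A_+$. The classical Krull dimension of an affine PI algebra is bounded by its Gelfand--Kirillov dimension, which is finite (\cite{MR}, chapter 13). So $d:=d(A)\leq\GK{}A$, where $\GK{}A$ abbreviates $\GKdim A$.

Suppose that we have countable Ore sets $S_1,\dots,S_j$ of homogeneous elements, each meeting $A_+$, such that
\[
M_\sigma:=A/(s_1A+\dots+s_jA)
\]
satisfies $d(M_\sigma)\leq d-j$ for all $\sigma=(s_1,\dots,s_j)$ in $S_1\times\dots\times S_j$. This is the case for $j=0$. If $d(M_\sigma)=0$ for all $\sigma$, then each $M_\sigma$ is killed by a power of $A_+$, and we have an Ore cover.

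Otherwise, let $X$ be the union of the cliques of all primes different from $A_+$ which are minimal over some $\ann M_\sigma$. These primes are homogeneous, and there are countably many of them. Let $S_{j+1}\subseteq C(X)$ be an Ore set as in lemma \ref{ore}. For $s\in S_{j+1}$, the annihilator of $M_{(\sigma,s)}$ contains both $\ann M_\sigma$ and $\ann(A/sA)$, and the latter lies in no member of $X$. Hence every prime different from $A_+$ which contains $\ann M_{(\sigma,s)}$ strictly contains a prime minimal over $\ann M_\sigma$. It follows that $d(M_{(\sigma,s)})\leq d-j-1$, and the process stops after at most $d$ steps.
\end{proof}

In particular, the algebra of theorem \ref{main} becomes schematic over every uncountable extension of its base field.

We now drop the assumptions on $k$ and $A$. The next statement is a graded form of the lifting of Ore sets in filtered rings (compare \cite{Li} and \cite{VW3}).

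\begin{proposition}\label{lift}
Let $\Ocal$ be a discrete valuation ring with uniformiser $\pi$, contained in a field $k$. Let $\Acal$ be a positively graded $\Ocal$-algebra such that $\Acal_0=\Ocal$ and every $\Acal_i$ is free of finite rank. Suppose that $\overline{\Acal}:=\Acal/\pi\Acal$ and $A:=\Acal\otimes_\Ocal k$ are noetherian. If $\overline{\Acal}$ is schematic, then so is $A$.
\end{proposition}
\begin{proof}
The associated graded ring of $\Acal$ for the $\pi$-adic filtration is a polynomial ring over $\overline{\Acal}$, hence noetherian. Lifting generators and applying Krull's intersection theorem in each degree, we see that graded one-sided ideals of $\Acal$ are finitely generated.

Let $\overline S_1,\dots,\overline S_n$ be an Ore cover of $\overline{\Acal}$, from which we discard any member containing $0$. Let $S_j$ be the set of homogeneous elements of $\Acal$ with image in $\overline S_j$. We claim that $S_j$ is right Ore.

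Take $s\in S_j$, put $M=\Acal/s\Acal$ and let $m\in M$ be homogeneous. The $\pi$-power torsion submodule of $M/m\Acal$ is finitely generated, so $m\Acal\cap\pi^eM\subseteq\pi m\Acal$ for some $e$. The layers $\pi^iM/\pi^{i+1}M$ are quotients of $\overline{\Acal}/\overline s\,\overline{\Acal}$, and hence they are $S_j$-torsion. So there is $s'\in S_j$ with $ms'\in\pi^eM$. Then $ms'=\pi ma$, for some $a$ of the same degree as $s'$, and $m$ is killed by $s'-\pi a\in S_j$.

Applying this repeatedly, we find for any finite set of homogeneous elements $a_i\in\Acal$ a single $s''\in S_j$ with $a_is''\in s\Acal$ for all $i$. Thus $S_j$ is right Ore, both in $\Acal$ and in $A$. By symmetry, it is left Ore.

Finally, let $s_j\in S_j$ for each $j$. The module $\Acal/\sum_js_j\Acal$ vanishes modulo $\pi$ in large degrees. By Nakayama's lemma it vanishes in those degrees, and so does $A/\sum_js_jA$.
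\end{proof}

Let $E$ be an elliptic curve, $\sigma$ a translation of $E$ and $L$ a line bundle of degree $n\geq3$. We need the following results of Tate and Van den Bergh (\cite{TV}) on the associated $n$-dimensional Sklyanin algebra $A(E,\sigma,L)$. It is defined for families of such triples, compatibly with base change. Over a field, it is noetherian, it has the Hilbert series of a polynomial ring in $n$ variables, and it is finite over its centre if $\sigma$ has finite order.

\begin{corollary}\label{sklyanin}
Over any field $k$, the Sklyanin algebras $A(E,\sigma,L)$ of every dimension are schematic.
\end{corollary}
\begin{proof}
If $\sigma$ has finite order, then the centre is finitely generated by the Artin--Tate lemma. The sets of powers of its homogeneous generators of positive degree form an Ore cover.

In general, the triple is defined over a finitely generated subring $\Ocal_0$ of $k$. Its reduction at a maximal ideal $\mathfrak m$ is defined over a finite field, so the reduction of $\sigma$ has finite order. If $\mathfrak m=0$, we are done. Otherwise, choose a discrete valuation ring $\Ocal\subseteq k$ which dominates $(\Ocal_0)_{\mathfrak m}$. The Sklyanin algebra over $\Ocal$ is free in each degree, because its two fibres have the same Hilbert series. Its special fibre is schematic by the first case, and proposition \ref{lift} finishes the proof.
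\end{proof}

\begin{thebibliography}{VeW}

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \textit{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Jr., \textit{An introduction to noncommutative Noetherian rings}, second edition, Cambridge University Press, 2004.

\bibitem[Jat]{Jat} A. V. Jategaonkar, \textit{Localization in Noetherian rings}, London Math. Soc. Lecture Note Series 98, Cambridge University Press, 1986.

\bibitem[LW]{LW} S. Lang and A. Weil, \textit{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem[Li]{Li} H. Li, \textit{Lifting Ore sets of Noetherian filtered rings and applications}, J. Algebra 179 (1996), 686--703.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \textit{Noncommutative Noetherian rings}, revised edition, American Mathematical Society, 2001.

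\bibitem[Sm]{Sm} D. I. Smyth, \textit{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011), 877--913.

\bibitem[St]{St} J. T. Stafford, \textit{The Goldie rank of a module}, in: Noetherian rings and their applications, Math. Surveys Monogr. 24, American Mathematical Society, 1987, 1--20.

\bibitem[SZ1]{SZ1} J. T. Stafford and J. J. Zhang, \textit{Examples in non-commutative projective geometry}, Math. Proc. Cambridge Philos. Soc. 116 (1994), 415--433.

\bibitem[SZ2]{SZ2} J. T. Stafford and J. J. Zhang, \textit{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994), 988--1026.

\bibitem[TV]{TV} J. Tate and M. Van den Bergh, \textit{Homological properties of Sklyanin algebras}, Invent. Math. 124 (1996), 619--647.

\bibitem[VW1]{VW1} F. Van Oystaeyen and L. Willaert, \textit{Grothendieck topology, coherent sheaves and Serre's theorem for schematic algebras}, J. Pure Appl. Algebra 104 (1995), 109--122.

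\bibitem[VW2]{VW2} F. Van Oystaeyen and L. Willaert, \textit{Cohomology of schematic algebras}, J. Algebra 185 (1996), 74--84.

\bibitem[VW3]{VW3} F. Van Oystaeyen and L. Willaert, \textit{Examples and quantum sections of schematic algebras}, J. Pure Appl. Algebra 120 (1997), 195--211.

\bibitem[VeW]{VeW} A. Verschoren and L. Willaert, \textit{Noncommutative algebraic geometry: from pi-algebras to quantum groups}, Bull. Belg. Math. Soc. Simon Stevin 4 (1997), 557--588.

\bibitem[Wa]{Wa} R. B. Warfield, Jr., \textit{Noncommutative localized rings}, in: S\'eminaire d'alg\`ebre Paul Dubreil et Marie-Paule Malliavin, Lecture Notes in Math. 1220, Springer, 1986, 178--200.

\bibitem[Wi]{Wi} L. Willaert, \textit{Schematic algebras and the Auslander--Gorenstein property}, S\'emin. Congr. 2, Soc. Math. France, 1997, 149--156.

\end{thebibliography}

\end{document}
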